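\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
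\newcommand{\tr}{\operatorname{tr}}

\title{Even Unimodular Lattices Are Hermitian Tensor Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every positive definite even unimodular lattice of rank at least $24$ is a Hermitian tensor product with a factor isometric to $E_8$, over all but finitely many imaginary quadratic fields. Thus the construction of the known extremal lattices of ranks $72$ and $88$ yields every extremal lattice of rank at least $24$. Over a fixed field of discriminant $-D$, tensor products of two lattices of large rank reach the Minkowski--Hlawka exponent if $D\ge292$, and cannot reach it if $D\le31$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

All lattices in this paper are positive definite. An even unimodular lattice of rank $n$ has minimum at most $2\lfloor n/24\rfloor+2$, and it is \emph{extremal} if this value is attained~\cite{MOS}. Jenkins--Rouse~\cite{JR} showed that an extremal lattice has rank at most $163264$. The largest rank in which one is known is $88$.

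The last three ranks to be settled were all reached by tensor products over an imaginary quadratic field. Bachoc--Nebe~\cite{BN} obtained rank $80$ over $\Q(\sqrt{-7})$. Over the same field, Nebe~\cite{Nebe} obtained rank $72$ from the Leech lattice and a self-dual lattice of rank $3$. Recently, Sakamoto~\cite{Sakamoto} obtained rank $88$ over $\Q(\sqrt{-23})$ from $E_8$ and self-dual lattices of rank $11$. Lower bounds for the minimum of such a product were developed by Coulangeon~\cite{Coulangeon} and Coulangeon--Nebe~\cite{CN}.

One would like to know how far this construction can go. Over $\Z$, tensor products are very special: by a theorem of Kitaoka~\cite[Chapter~7]{Kitaoka}, every minimal vector of $E_8\otimes_\Z J$ is a pure tensor. Our first result shows that, once the field may vary, a Hermitian tensor decomposition imposes no condition on the lattice, even if the underlying $\Z$-lattice of one factor is prescribed.

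\begin{theorem}[see \S\ref{sec:proof}]\label{thm:main}
Let $M$ and $L$ be even unimodular lattices of ranks $2a$ and $2ab$, where $b\ge3$ is an integer. For all but finitely many imaginary quadratic fields $F$, there are a Hermitian $\OF$-lattice $E$ of rank $a$ and a self-dual Hermitian $\OF$-lattice $J$ of rank $b$ such that the trace lattices of $E$ and $E\otimes_{\OF}J$ are isometric to $M$ and $L$, respectively.
\end{theorem}

\begin{corollary}\label{cor:extremal}
Every extremal lattice of rank at least $24$ is the trace lattice of a product $E\otimes_{\OF}J$ in which $J$ is self-dual and $E$ has trace lattice $E_8$. If the rank is at least $72$ and divisible by $24$, one may replace $E_8$ by the Leech lattice.
\end{corollary}

Over a fixed field $F$ of discriminant $-D$, the answer depends on the size of $D$. For a $\Z$-lattice $L$ of rank $n$, put
\[
\eta(L):=\frac{2\pi e}{n}\cdot\frac{\min(L)}{\det(L)^{1/n}},
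\]
and define $\eta$ of a Hermitian lattice through its trace lattice. The theorems of Minkowski--Hlawka and Conway--Thompson give lattices, respectively even unimodular lattices, with $\eta\ge1-o(1)$; see~\cite[Chapter~II]{MH}. No sequence of lattices of growing rank with $\liminf\eta>1$ is known.

\begin{theorem}[Propositions~\ref{prop:upper} and~\ref{prop:lower}, Corollary~\ref{cor:23}]\label{thm:fixed}
Fix $F$, and put $\kappa:=\sqrt D/(2\pi e)$.
\begin{enumerate}[label=(\roman*)]
\item For $b>a$ and $a\to\infty$, there are Hermitian lattices $E$ and $J$ of ranks $a$ and $b$ with $\eta(E\otimes_{\OF}J)\ge\min\{1,\kappa\}-o(1)$. For $D\ge292$, the right side is $1-o(1)$.
\item If $D\le31$, then $\eta(E\otimes_{\OF}J)<0.992$ whenever both ranks are sufficiently large.
\item If $E$ is Sakamoto's lattice of rank $4$ over $\Q(\sqrt{-23})$, then there are even unimodular lattices $E\otimes_{\OF}J$ in all ranks $n=8b$ with $\eta\ge1-o(1)$ as $n\to\infty$.
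\end{enumerate}
\end{theorem}

The lattices in (i) are not required to be unimodular. The threshold $292=\lceil(2\pi e)^2\rceil$ is best possible unless the Minkowski--Hlawka bound can be improved by an exponential factor; see Remark~\ref{rem:sharp}. The same number occurs in Steinberg's examples of tensor products over $\Z$ with non-split minimal vectors~\cite[Chapter~II, \S9]{MH}.

The proof of Theorem~\ref{thm:main} uses the theorem of Gorodnik--Oh~\cite{GO} on limits of adelic orbits, which rests on the work of Ratner and Mozes--Shah. The idea of using such rigidity to reach every class in a genus is due to Ellenberg--Venkatesh~\cite{EV}. Our task is to show that no proper algebraic subgroup contains the unitary groups of tensor structures over two different fields. Theorem~\ref{thm:fixed} is proved by averaging separately over the vectors of each tensor rank. This decomposition comes from~\cite{Coulangeon}, and a similar average, stratified by cyclotomic support, appears in~\cite{GGS}. The count of sublattices follows Thunder~\cite{Thunder}.

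These results do not settle the existence problem itself. We construct no extremal lattice of rank greater than $88$, and we exclude no new rank. The finite set of exceptional fields in Theorem~\ref{thm:main} is not determined effectively.

\subsection*{Notation}
Throughout, $F\subset\CC$ is an imaginary quadratic field with ring of integers $\OF$, discriminant $-D$, and zeta function $\zeta_F$, and $\kappa=\sqrt D/(2\pi e)$. Tensor products of Hermitian lattices are taken over $\OF$. We write $\A$ and $\A_f$ for the adeles and the finite adeles of $\Q$.

\section{Hermitian lattices}\label{sec:generalities}

\begin{definition}
A \emph{Hermitian lattice} is a finitely generated projective $\OF$-module $E$ with a positive definite Hermitian form $h$ on $E_\CC:=E\otimes_{\OF}\CC$. It is \emph{rational} if $h(E,E)\subset F$. Its dual is $E^\#:=\{x\in E_\CC\mid h(x,E)\subset\OF\}$, and it is \emph{self-dual} if $E^\#=E$. Its \emph{trace lattice} is the $\Z$-module $E$ with the form $h+\bar h$.
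\end{definition}

Volumes are taken with respect to the Euclidean structure $\operatorname{Re}h$. For $E$ of rank $r$, define the discriminant $d_E$ by
\[
\covol(E)=(\sqrt D/2)^r\,d_E .
\]
This agrees with~\cite{Sakamoto}, and for free $E$ it is the determinant of a Gram matrix. If $E$ and $J$ have ranks $a$ and $b$, then $d_{E\otimes J}=d_E^{\,b}d_J^{\,a}$. Put $m(E):=\min_{0\ne x\in E}h(x,x)$. The trace lattice has minimum $2m(E)$ and determinant $D^rd_E^2$, so
\begin{equation}\label{eq:eta}
\eta(E)=\frac{m(E)}{\kappa\,r\,d_E^{1/r}}.
\end{equation}
We write $d_s(E)$ for the least discriminant of an $\OF$-sublattice of rank $s$, free or not.

An element $z\in E\otimes J$ defines a linear map $J_\CC^*\to E_\CC$. The rank $s$ of this map is the \emph{tensor rank} of $z$. Its image meets $E$ in a saturated sublattice $P$ of rank $s$. Since $P$ is a direct summand of $E$, we have $z\in P\otimes J$.

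\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
For all Hermitian lattices $E$ and $J$,
\[
\eta(E\otimes J)\le\kappa\,\eta(E)\,\eta(J).
\]
In particular, Theorem~\ref{thm:fixed}\textup{(ii)} holds.
\end{proposition}

\begin{proof}
Pure tensors give $m(E\otimes J)\le m(E)m(J)$, and the inequality follows from~\eqref{eq:eta}. The bound of Kabatiansky--Levenshtein states that $\eta\le1.744+o(1)$ as the rank tends to infinity; see~\cite[Chapter~1]{CS}. Finally, $1.744^2\sqrt{31}/(2\pi e)<0.992$.
\end{proof}

\begin{remark}\label{rem:sharp}
Since $(2\pi e)^2=291.7\ldots$, we have $\kappa<1$ for $D\le291$. Suppose that over such a field $\eta(E\otimes J)\ge1-o(1)$, with both ranks tending to infinity. Then one factor has $\eta\ge\kappa^{-1/2}-o(1)$, so its packing density exceeds the Minkowski--Hlawka bound exponentially.
\end{remark}

\subsection{\texorpdfstring{Hermitian structures on $E_8$}{Hermitian structures on E8}}

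The next lemma is known (cf.~\cite{CR}). We include a short proof.

\begin{lemma}\label{lem:E8}
For every $F$, there is a rational Hermitian lattice of rank $4$ with trace lattice $E_8$.
\end{lemma}

\begin{proof}
Realize $E_8$ as a maximal order in the octonions, with the form $B(x,y)=x\bar y+y\bar x$. After renumbering the imaginary units, this order contains $1,e_1,\ldots,e_7$ and $(1+e_1+e_2+e_3)/2$. Write $D=4k$ or $D=4k+3$. By the four-square theorem, there is $v\in\Z e_4+\cdots+\Z e_7$ of norm $k$. Put $\omega:=v$ in the first case and $\omega:=v+(1+e_1+e_2+e_3)/2$ in the second. Then $\Z[\omega]\cong\OF$.

By the alternative law, left multiplication makes $E_8$ an $\OF$-module, and $B(cx,y)=B(x,\bar cy)$ for $c\in\OF$. Hence $B=h+\bar h$ for a unique $F$-valued Hermitian form $h$.
\end{proof}

\section{The group of a tensor structure}\label{sec:group}

In this section and the next, fix integers $a\ge4$ and $b\ge3$ with $4\mid a$. Put
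\[
M_0:=E_8^{a/4},\qquad L_0:=M_0^{\,b},\qquad V:=M_0\otimes_\Z\Q,\qquad W:=L_0\otimes_\Z\Q .
\]

\subsection{Definition of the group}

For each $F$, use Lemma~\ref{lem:E8} to choose a Hermitian structure $E_F$ on $M_0$. Let $J_F:=\OF^{\,b}$ with the standard form. The trace lattice of $E_F\otimes J_F=E_F^{\,b}$ is $L_0$. Thus all these structures live on the same two rational quadratic spaces $V$ and $W$.

\begin{definition}
Let $H_F:=\SU(E_F\otimes F)\times\SU(J_F\otimes F)$, regarded as an algebraic group over $\Q$. An element $(g,u)$ acts on $V$ by $g$ and on $W$ by $g\otimes u$. Put
\[
G:=\begin{cases}\Spin(W)&\text{if }a=4,\\ \Spin(V)\times\Spin(W)&\text{if }a\ge8.\end{cases}
\]
Since $H_F$ is simply connected, these actions lift to a homomorphism $\pi_F\colon H_F\to G$ over $\Q$. Its kernel is finite.
\end{definition}

For $a=4$, the factor $\Spin(V)$ is not needed, because $E_8$ is the only even unimodular lattice of rank $8$. We omit it in order to avoid the intermediate group $\SU(4)\subset\Spin(7)\subset\SO(8)$.

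Over $\CC$, we have $H_F=\SL(A)\times\SL(B)$ with $\dim A=a$ and $\dim B=b$, and
\[
V\otimes\CC=A\oplus A^*,\qquad W\otimes\CC=U\oplus U^*,\qquad U:=A\otimes B .
\]
In each decomposition, the two summands are isotropic and are exchanged by complex conjugation. They are irreducible, and they are non-isomorphic because $a\ge3$. Hence both commuting algebras have dimension $2$, and
\begin{equation}\label{eq:commutant}
\operatorname{End}_{H_F}(V)=F,\qquad\operatorname{End}_{H_F}(W)=F .
\end{equation}

\subsection{Intermediate subgroups}

\begin{lemma}\label{lem:matrices}
For $r\ge3$, the space $M_r(\CC)$ is spanned by the products of two symmetric matrices, and also by the products of two alternating matrices.
\end{lemma}

\begin{proof}
For distinct $i,j,k$, the matrix units satisfy
\[
(e_{ij}\pm e_{ji})(e_{jk}\pm e_{kj})=e_{ik},\qquad(e_{ij}\pm e_{ji})^2=\pm(e_{ii}+e_{jj}).
\]
Since $r\ge3$, the matrices $e_{ii}+e_{jj}$ span the diagonal matrices.
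\end{proof}

\begin{lemma}\label{lem:lie}
Let $\mathfrak n\subset\mathfrak{so}(W\otimes\CC)$ be a Lie subalgebra that is stable under complex conjugation, contains $\mathfrak{sl}(A)\oplus\mathfrak{sl}(B)$, and acts irreducibly. Then $\mathfrak n=\mathfrak{so}(W\otimes\CC)$. If $a\ge8$, the same statement holds for $V$ and $\mathfrak{sl}(A)$.
\end{lemma}

\begin{proof}
We have
\[
\mathfrak{so}(W\otimes\CC)=\Lambda^2U\oplus\mathfrak{gl}(U)\oplus\Lambda^2U^*,\qquad
\Lambda^2U=(\Sym^2A\otimes\Lambda^2B)\oplus(\Lambda^2A\otimes\Sym^2B).
\]
For $r\ge3$, the $\mathfrak{sl}_r$-module $\Sym^2\CC^r$ is not isomorphic to its dual, to $\Lambda^2\CC^r$ or its dual, or to the trivial or adjoint module. Hence the four irreducible summands of $\Lambda^2U\oplus\Lambda^2U^*$ are pairwise non-isomorphic and do not occur in $\mathfrak{gl}(U)$. It follows that $\mathfrak n$ is the sum of $\mathfrak n\cap\mathfrak{gl}(U)$ and some of these four summands.

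Since $\mathfrak n$ acts irreducibly, it contains at least one of them. Since it is stable under complex conjugation, it contains a summand $Y\subset\Lambda^2U$ together with the dual summand $Y^*\subset\Lambda^2U^*$. In dual bases, the bracket of $x\in Y$ and $y\in Y^*$ is
\[
\left[\begin{pmatrix}0&x\\0&0\end{pmatrix},\begin{pmatrix}0&0\\y&0\end{pmatrix}\right]
=\begin{pmatrix}xy&0\\0&-yx\end{pmatrix},
\]
that is, the element $xy$ of $\mathfrak{gl}(U)$. If $Y=\Sym^2A\otimes\Lambda^2B$, we may take $x=x_1\otimes x_2$ and $y=y_1\otimes y_2$, where $x_1,y_1$ are arbitrary symmetric matrices and $x_2,y_2$ are arbitrary alternating matrices. For the other choice of $Y$, the roles are exchanged. By Lemma~\ref{lem:matrices}, the products $x_1y_1\otimes x_2y_2$ span $\mathfrak{gl}(U)$. Thus $\mathfrak{gl}(U)\subset\mathfrak n$. The $\mathfrak{gl}(U)$-modules $\Lambda^2U$ and $\Lambda^2U^*$ are irreducible and meet $\mathfrak n$, so they lie in $\mathfrak n$.

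If $a\ge8$, then $\Lambda^2A$ and $\Lambda^2A^*$ are irreducible and non-isomorphic, and they do not occur in $\mathfrak{gl}(A)$. The same argument applies to $V$, with $Y=\Lambda^2A$.
\end{proof}

\begin{proposition}\label{prop:twofields}
Let $N\subset G$ be a connected $\Q$-subgroup that contains a $G(\Q)$-conjugate of $\pi_F(H_F)$ for two different fields $F$. Then $N=G$.
\end{proposition}

\begin{proof}
By~\eqref{eq:commutant}, the $\Q$-algebra $\operatorname{End}_N(W)$ embeds in two non-isomorphic quadratic fields. Hence it equals $\Q$. Since $N(\R)$ is compact, $N$ is reductive, and therefore $W\otimes\CC$ is irreducible under $N$. After conjugating, we may assume that $\pi_F(H_F)\subset N$ for one of the fields. By Lemma~\ref{lem:lie}, $\operatorname{Lie}(N)\otimes\CC$ maps onto $\mathfrak{so}(W\otimes\CC)$. This proves the case $a=4$.

If $a\ge8$, the same reasoning shows that $\operatorname{Lie}(N)\otimes\CC$ also maps onto $\mathfrak{so}(V\otimes\CC)$. These two Lie algebras are simple and non-isomorphic, so Goursat's lemma gives $N=G$.
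\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of the main theorem}}\label{sec:proof}

\subsection{Equidistribution}

The quotient $G(\Q)\backslash G(\A)$ is compact. We use the following special case of a theorem of Gorodnik--Oh.

\begin{theorem}[{\cite[Theorem~1.7]{GO}}]\label{thm:GO}
Let $\pi_i\colon H_i\to G$ be $\Q$-homomorphisms with finite kernel, where each $H_i$ is connected, semisimple, and simply connected. Suppose that, for some prime $p$, every $\Q_p$-simple factor of every $H_i$ is isotropic over $\Q_p$. Let $\nu_i$ be the $H_i(\A)$-invariant probability measure on $G(\Q)\backslash G(\Q)\pi_i(H_i(\A))$, and suppose that $\nu_i$ converges weakly to $\nu$. Then there are a connected $\Q$-subgroup $N\subset G$ and an element $g\in G(\A)$ such that
\begin{enumerate}[label=(\roman*)]
\item $N$ contains a $G(\Q)$-conjugate of $\pi_i(H_i)$ for all sufficiently large $i$;
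\item $\nu$ is invariant under $g^{-1}N_0g$, where $N_0\subset N(\A)$ is the image of the adelic points of the simply connected cover of $[N,N]$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:dense}
Let $\Omega\subset G(\Q)\backslash G(\A)$ be open and nonempty. Then $\Omega$ meets the image of $H_F(\A)$ for all but finitely many $F$.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ misses this image for distinct fields $F_1,F_2,\ldots$. After passing to a subsequence, the associated measures $\nu_i$ converge to a probability measure $\nu$. Since $\Omega$ is open, $\nu(\Omega)=0$.

Fix any prime $p$. If $p$ splits in $F_i$, then $H_{F_i}\cong\SL_a\times\SL_b$ over $\Q_p$. Otherwise, its two factors are the special unitary groups of $p$-adic Hermitian spaces of dimension at least $3$. Such spaces are isotropic, since their underlying quadratic spaces have dimension at least $6$. Hence Theorem~\ref{thm:GO} applies.

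By (i) and Proposition~\ref{prop:twofields}, we have $N=G$. Since $G$ is semisimple and simply connected, (ii) says that $\nu$ is invariant under $G(\A)$. Thus $\nu(\Omega)>0$, a contradiction.
\end{proof}

\subsection{Construction of the two factors}

Let $M$ and $L$ be as in Theorem~\ref{thm:main}. Then $4\mid a$, so we are in the setting of \S\ref{sec:group}.

The even unimodular lattices of a given rank form one genus. This genus is a single spinor genus, because at every prime the spinor norms of the local rotations of the lattice include all units; see~\cite[\S\S102, 106]{OMeara}. Hence there is $x\in G(\A_f)$ with $xL_0\cong L$ and, if $a\ge8$, with $xM_0\cong M$.

Let $K\subset G(\A_f)$ be the stabilizer of $L_0$, and also of $M_0$ if $a\ge8$. It is an open subgroup. Apply Proposition~\ref{prop:dense} to the image of $G(\R)\times xK$. For all but finitely many $F$, we obtain $(g,u)\in H_F(\A_f)$ with
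\[
\pi_F(g,u)\in G(\Q)\,xK .
\]
Define Hermitian $\OF$-lattices by
\[
E:=gE_F,\qquad J:=uJ_F .
\]
The lattice $J$ is locally isometric to $\OF^{\,b}$, so it is self-dual. Comparing completions at each prime gives
\[
E\otimes J=(g\otimes u)(E_F\otimes J_F).
\]
Hence the trace lattice of $E\otimes J$ is $\pi_F(g,u)L_0\cong xL_0\cong L$. If $a\ge8$, the trace lattice of $E$ is $gM_0\cong xM_0\cong M$. If $a=4$, it is even unimodular of rank $8$, so it is again isometric to $M$.

This proves Theorem~\ref{thm:main}. Corollary~\ref{cor:extremal} follows by taking $M$ to be $E_8$ or the Leech lattice. \qed

\section{Tensor products over a fixed field}\label{sec:fixed}

From now on, $F$ is fixed.

\subsection{Two mean values}

Let $\mathcal X_r:=\SL_r(\CC)/\SL_r(\OF)$, with its invariant probability measure. We regard its points as the Hermitian lattices $g\OF^{\,r}\subset\CC^r$, which have discriminant $1$. We use three standard facts.

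First, let $P$ be a Hermitian lattice of rank $s<r$, and let $\Omega\subset P_\CC\otimes\CC^r$ be measurable. The mean value formula of Siegel and Weil~\cite{Siegel,WeilAdeles} states that
\begin{equation}\label{eq:mean}
\int_{\mathcal X_r}\#\{z\in(P\otimes J)\cap\Omega\mid z\text{ has tensor rank }s\}\,dJ
=\frac{\vol(\Omega)}{(\sqrt D/2)^{sr}\,d_P^{\,r}} .
\end{equation}
Indeed, $\SL_r$ is transitive on the tensors of rank $s$, it satisfies strong approximation, and both $\SL_r$ and the stabilizer have Tamagawa number $1$.

Second, let $P_0\subset\CC^s$ be an $\OF$-lattice of rank $s$. The Tamagawa number formula for $\SL_s$ gives
\begin{equation}\label{eq:cone}
\vol\bigl(\{g\in M_s(\CC)\mid0<|\det g|^2\le X\}/\SL(P_0)\bigr)
=\frac\pi s\Bigl(\frac{\sqrt D}2\Bigr)^{s^2-1}X^s\prod_{j=2}^s\zeta_F(j).
\end{equation}

Third, for $s\le r$, the image of Lebesgue measure on $M_{r\times s}(\CC)$ under $\varphi\mapsto T=\varphi^*\varphi$ is the Wishart measure
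\begin{equation}\label{eq:wishart}
c_s\,\pi^{rs}\prod_{j=1}^s\frac1{(r-j)!}\,(\det T)^{r-s}\,dT,
\end{equation}
where $c_s$ depends only on $s$.

\begin{lemma}[cf.~\cite{Thunder}]\label{lem:sublattices}
There is a constant $C$, depending only on $F$, with the following property. For $1\le s<r$ and $X>0$, the average over $E\in\mathcal X_r$ of the number of sublattices $P\subset E$ of rank $s$ with $d_P\le X$ is at most
\[
C\,\bigl(\kappa\max\{s,r-s\}\bigr)^{-s(r-s)}X^r .
\]
\end{lemma}

\begin{proof}
The number of isomorphism classes of projective modules of rank $s$ is the class number of $F$. It therefore suffices to count the sublattices that are isomorphic, as modules, to a fixed $P_0\subset\CC^s$ with $d_{P_0}=1$.

The injective homomorphisms $\varphi\colon P_0\to E$ are the elements of tensor rank $s$ in $\operatorname{Hom}_{\OF}(P_0,\OF)\otimes E$, and $\varphi(P_0)$ has discriminant $\det(\varphi^*\varphi)$. Let $\Omega$ be a measurable fundamental domain for $\SL(P_0)$ acting on
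\[
\{\varphi\in M_{r\times s}(\CC)\mid0<\det(\varphi^*\varphi)\le X\}.
\]
Every sublattice under consideration is the image of some $\varphi\in\Omega$. We compute $\vol(\Omega)$ from~\eqref{eq:cone} by comparing~\eqref{eq:wishart} for $r$ and for $s$. Then~\eqref{eq:mean} bounds the average by
\[
\frac{X^r}{r}\Bigl(\frac{2\pi}{\sqrt D}\Bigr)^{s(r-s)+1}\prod_{j=2}^s\zeta_F(j)\prod_{j=1}^s\frac{(s-j)!}{(r-j)!}.
\]
The product $\prod_{j\ge2}\zeta_F(j)$ converges. With $t:=\max\{s,r-s\}$, we also have
\[
\prod_{j=1}^s\frac{(r-j)!}{(s-j)!}=\prod_{i=1}^s\prod_{k=1}^{r-s}(i+k-1)\ge(t!)^{r-t}\ge(t/e)^{s(r-s)} .
\]
The assertion follows.
\end{proof}

\subsection{Two factors of large rank}

\begin{proposition}\label{prop:lower}
Let $0<\theta<\min\{1,\kappa\}$. For every sufficiently large $a$ and every $b>a$, there are rational Hermitian lattices $E$ and $J$ of ranks $a$ and $b$ with $\eta(E\otimes J)>\theta$.
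\end{proposition}

\begin{proof}
For $1\le s\le a$, put $X_s:=(\theta a/s)^s$. For $s<a$, put
\[
\varepsilon_s:=X_s^{\,a}\bigl(\kappa\max\{s,a-s\}\bigr)^{-s(a-s)} .
\]
We first show that $\varepsilon_s\le e^{-csa}$ for large $a$, where $c>0$ depends only on $\theta$ and $F$. With $x:=s/a$,
\[
\frac{\log\varepsilon_s}{sa}=\log\theta+\log\frac1x-(1-x)\log\bigl(\kappa\max\{s,a-s\}\bigr).
\]
If $s\le\sqrt a$, the right side is at most $\log(\theta/\kappa)+o(1)$. If $s>\sqrt a$, it is at most $\log\theta$ once $a$ is large. Indeed,
\[
\log\frac1x\le\frac12\log a\le\frac34\log\frac{\kappa a}2\quad\text{for }x\le\frac14,
\qquad
\log\frac1x\le4(1-x)\quad\text{for }x\ge\frac14 .
\]
This proves the bound on $\varepsilon_s$.

We now choose $E$. For $E\in\mathcal X_a$, put
\[
Y(E):=\sum_{s=1}^{a-1}\ \sum_{\substack{P\subset E\\ \operatorname{rank}P=s}}\min\bigl\{1,(X_s/d_P)^{a+1}\bigr\}.
\]
Each summand equals $(a+1)\int_1^\infty\mathbf 1_{d_P\le uX_s}\,u^{-a-2}\,du$. Hence Lemma~\ref{lem:sublattices} gives
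\[
\int_{\mathcal X_a}Y(E)\,dE\le C(a+1)\sum_{s=1}^{a-1}\varepsilon_s=o(1).
\]
Fix $E$ with $Y(E)<1/2$. No summand equals $1$, so $X_s/d_P<1$ for every $P$ in the sum. Since $b\ge a+1$, it follows that, for large $a$,
\begin{equation}\label{eq:sum}
\sum_{s=1}^{a}\ \sum_{\substack{P\subset E\text{ saturated}\\ \operatorname{rank}P=s}}(X_s/d_P)^b\le Y(E)+\theta^{ab}<1 .
\end{equation}

Next we choose $J$. Put $\rho:=\theta\kappa ab$. The ball $\{h(z,z)\le\rho\}$ in $\CC^{sb}$ has volume
\[
\frac{(\pi\rho)^{sb}}{(sb)!}\le\Bigl(\frac{\pi e\rho}{sb}\Bigr)^{sb}.
\]
Let $P\subset E$ be saturated of rank $s$. By~\eqref{eq:mean}, the average over $J\in\mathcal X_b$ of the number of $z\in P\otimes J$ of tensor rank $s$ with $h(z,z)\le\rho$ is at most
\[
\Bigl(\frac{\rho}{\kappa sb}\Bigr)^{sb}d_P^{-b}=(X_s/d_P)^b .
\]
Every nonzero $z\in E\otimes J$ belongs to such a set for some $P$. By~\eqref{eq:sum}, there is $J$ with $m(E\otimes J)>\rho$, and~\eqref{eq:eta} gives $\eta(E\otimes J)>\theta$. This strict inequality persists when the two Gram matrices are replaced by nearby matrices over $F$.
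\end{proof}

\subsection{A fixed factor and a self-dual factor}

\begin{definition}
For a Hermitian lattice $E$ of rank $a$, put
\[
\sigma(E):=\min_{1\le s\le a}\ \frac sa\cdot\frac{d_s(E)^{1/s}}{d_E^{1/a}} .
\]
\end{definition}

The term $s=a$ shows that $\sigma(E)\le1$.

\begin{proposition}\label{prop:selfdual}
Let $E$ be a rational Hermitian lattice, and let $0<\theta<\sigma(E)$. For every sufficiently large $b$, there is a self-dual Hermitian lattice $J$ of rank $b$ with $\eta(E\otimes J)>\theta$.
\end{proposition}

\begin{proof}
We average over the genus of $\OF^{\,b}$, weighting each class by the reciprocal of the order of its automorphism group. Implied constants may depend on $E$ and $\theta$. Let $a$ be the rank of $E$, and put $\rho:=\theta\kappa ab\,d_E^{1/a}$.

For a saturated sublattice $P\subset E$ of rank $s$, let $\Lambda_P$ be the $\Z$-span of the operators $xx^*$ with $x\in P$. It is a lattice in the space of Hermitian operators on $P_\CC$, and $\Lambda_P\subset\Lambda_E$. There are finitely many module types for $P$, and a linear map $g$ multiplies volumes of Hermitian operators by $|\det g|^{2s}$. Hence $\covol(\Lambda_P)=O(d_P^{\,s})$.

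Let $z\in P\otimes J$ have tensor rank $s$. The operator $T=zz^*$ is positive definite on $P_\CC$ and has trace $h(z,z)$. It lies in $\Lambda_P$, because $J$ is locally isometric to $\OF^{\,b}$. For $b$ large in terms of $a$, the Siegel--Weil formula~\cite{WeilSiegel} and~\eqref{eq:wishart} give the average number of $z$ with a prescribed $T$ as
\begin{equation}\label{eq:SW}
\mathfrak S(T)\,\frac{\covol(\Lambda_P)}{(\sqrt D/2)^{sb}\,d_P^{\,b}}\;c_s\,\pi^{sb}\prod_{j=1}^s\frac1{(b-j)!}\,(\det T)^{b-s}.
\end{equation}
Here
\[
\mathfrak S(T)=\sum_{\xi\in\Q\Lambda_P^*/\Lambda_P^*}g_P(\xi)^b\,e^{-2\pi i\tr(\xi T)}
\]
is the singular series, and the Gauss sum $g_P(\xi)$ is the mean of $e^{2\pi i\,h(\xi x,x)}$ over $x\in P$. The series converges absolutely for large $b$. The sum $\sum_\xi|g_P(\xi)|^b$ depends only on $b$ and the module type of $P$, and it does not increase with $b$. Thus $\mathfrak S(T)=O(1)$.

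Suppose that $\tr T\le\rho$. Then $\det T\le(\rho/s)^s$. Since $(b-j)!\ge b^{-j}(b/e)^b$, the quantity~\eqref{eq:SW} is at most
\[
b^{O(1)}\Bigl(\frac{\rho}{\kappa sb\,d_P^{1/s}}\Bigr)^{s(b-s)}
\le b^{O(1)}\Bigl(\frac{\theta}{\sigma(E)}\Bigr)^{b-a}.
\]
The operator $T$ determines $P$, and $\Lambda_E$ has $O(b^{a^2})$ positive semidefinite elements of trace at most $\rho$. Hence the average number of nonzero $z\in E\otimes J$ with $h(z,z)\le\rho$ tends to $0$. For large $b$, some $J$ in the genus therefore has $m(E\otimes J)>\rho$. Now apply~\eqref{eq:eta}.
\end{proof}

\begin{corollary}\label{cor:23}
Theorem~\ref{thm:fixed}\textup{(iii)} holds.
\end{corollary}

\begin{proof}
Let $E$ be the lattice of rank $4$ defined in~\cite[\S3.1]{Sakamoto}. It is shown there that its trace lattice is $E_8$ and that
\[
\bigl(d_1(E),d_2(E),d_3(E),d_4(E)\bigr)=\Bigl(1,\frac5{23},\frac1{23},\frac1{529}\Bigr).
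\]
The four terms in the definition of $\sigma(E)$ are therefore
\[
\frac{\sqrt{23}}4,\qquad\frac{\sqrt5}2,\qquad\frac34\cdot23^{1/6},\qquad1 .
\]
The first three exceed $1$, so $\sigma(E)=1$. For $J$ in the genus of $\OF^{\,b}$, the trace lattice of $E\otimes J$ is locally isometric to $E_8^{\,b}$, and hence even unimodular. The assertion follows from Proposition~\ref{prop:selfdual} and its proof.
\end{proof}

\end{document}
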